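\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newenvironment{property}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}{\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rep}[2]{{#1}^{[#2]}}

\begin{document}

\title[]{Continuous and consistent prize allocation in competitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a consistent prize schedule cut a prize when the prize fund grows? Dietzenbacher and Kondratev exclude this by assumption, and characterize the interval rules by order preservation, endowment monotonicity, and consistency. We weaken monotonicity to continuity and determine all the resulting rules, for every population of at least three potential competitors. For an infinite population they are exactly the interval rules. For a population of $n$ they form a larger family, in which prizes can overshoot an interval by less than $1/(n-1)$ of its length, and this bound is sharp. Continuity is indispensable: without it, consistent rules approximate any anonymous and order preserving schedule at almost every endowment. We also characterize the rules obtained when anonymity replaces order preservation, and all anonymous, order preserving, and monotonic rules that are locally consistent.
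\end{abstract}

\maketitle

\section{Introduction}

The organizer of a sales contest or a poker tournament often announces how prizes will be computed before knowing the number of entrants or the size of the fund. What is announced is therefore a rule, which divides any prize endowment among any ranked group of competitors. The rule is \emph{order preserving} if finishing higher never pays less. It is \emph{consistent} if any group of competitors who pool their prizes and apply the rule among themselves get the same prizes back. It is \emph{endowment monotonic} if no prize falls when the fund grows.

\citet{DK} proved that these three principles characterize the \emph{interval rules}. Such a rule fixes some disjoint intervals of amounts. When the average prize lies in one of them, say $(a,b)$, everyone is guaranteed $a$, and the rest of the money raises the competitors to $b$ one at a time, starting with the winner. At any other average the fund is shared equally.

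How much of this conclusion is due to monotonicity? An organizer may be willing to lower the first prize in order to create a second one, and ask only for \emph{endowment continuity}, so that a small change in the fund changes the prizes little. Table~\ref{tab:example} shows that this allows something new. The rule displayed there is order preserving, continuous, and consistent. Yet when the fund for three competitors grows from 7 to 8, both the winner and the last competitor lose money.

\begin{table}[ht]
\caption{A continuous and consistent rule for three potential competitors}\label{tab:example}
\centering\small
\begin{tabular}{l|cccc|cccccc}
\toprule
&\multicolumn{4}{c|}{Two competitors}&\multicolumn{6}{c}{Three competitors}\\
Endowment&2&4&6&8&3&4&7&8&11&12\\
\midrule
First prize&1&4&5&4&1&4&5&4&5&4\\
Second prize&1&0&1&4&1&0&1&4&5&4\\
Third prize&&&&&1&0&1&0&1&4\\
\bottomrule
\end{tabular}

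\smallskip
{\footnotesize\emph{Notes}: prizes are linear between the listed endowments, and equal outside the listed range.}
\end{table}

Our first main result describes all order preserving, continuous, and consistent rules (Theorem~\ref{th:main}). We call them \emph{elastic interval rules}. Competitors still cross each interval one at a time, but those who are waiting may drop below $a$, and those who have crossed may rise above $b$. The number $n$ of potential competitors determines how far they can go: the overshoot is less than $(b-a)/(n-1)$, and this bound is sharp. In particular, continuity can replace monotonicity in the characterization of the interval rules if and only if the population is infinite (Theorem~\ref{th:size}).

Next we ask whether the remaining assumptions can be removed. If anonymity takes the place of order preservation, the only new possibility is to reverse the ranking on some of the intervals (Theorem~\ref{th:anon}). If continuity is dropped, even an approximate version of the characterization is false. Any anonymous and order preserving schedule, such as the fixed percentages used in golf, can be matched to within a cent at almost every endowment by a consistent rule (Theorem~\ref{th:dense}).

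Our last result keeps monotonicity and requires consistency only for groups in consecutive positions. Dietzenbacher and Kondratev describe these \emph{locally consistent} rules under the extra assumption that the first prize increases strictly with the fund, and point out that this leaves some rules undescribed. We remove the assumption (Theorem~\ref{th:local}). Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\caption{Overview of the results}\label{tab:results}
\centering\footnotesize
\begin{tabular}{lllll}
\toprule
Ranking axioms&Endowment axiom&Consistency&Rules&\\
\midrule
Order preservation&continuity&bilateral&elastic interval rules&Th.~\ref{th:main}\\
&&&(interval rules if $n=\infty$)&Th.~\ref{th:size}\\
Anonymity&continuity&bilateral&anonymous ones, with reversals&Th.~\ref{th:anon}\\
Both&none&full&dense, off a null set&Th.~\ref{th:dense}\\
Both&monotonicity&local&bi-parametric rules&Th.~\ref{th:local}\\
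\bottomrule
\end{tabular}
\end{table}

\subsection{Literature overview}

Most work on prizes studies their effect on effort, following \citet{LR} and \citet{MS}. The axiomatic model used here and all of our axioms are due to \citet{DK}.\footnote{We refer to their results by the numbering of arXiv:2008.08985.} Their Theorem~1 is the characterization of the interval rules, for which they note that consistency for pairs suffices. Their Theorem~2 treats local consistency. We know of no later strengthening of either theorem, and our proofs use neither. For the consistency principle in general, see \citet{BY} and \citet{Thomson}.

The relation between continuity and monotonicity has been studied for claims problems. \citet{Young} showed that a symmetric, continuous, and consistent rule is monotonic, by adding many identical claimants to a problem. Without symmetry, \citet{Stovall} imposes monotonicity as a separate axiom, and \citet{LZ} show that his other axioms do not imply it. We also derive our bound by adding many competitors who receive the same prize. However, no two competitors in a ranking are symmetric, so the equality of their prizes has to be proved.

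Two ideas come from outside economics. The shape of the elastic rules, and their name, were suggested by chains of bistable springs, whose elements change phase one at a time \citep{PT}. Moreover, the usual proof that a two-person rule has only one consistent extension \citep{AM} needs monotonicity. In its place we use a special case of the theorem of \citet{Bose} that the three coordinate projections of a simple closed curve in $\R^3$ cannot all be arcs.

Section~\ref{sec:cons} presents the model and the results on consistent rules. Section~\ref{sec:local} treats local consistency, and Section~\ref{sec:end} lists what remains open. All proofs are in the Appendix.

\section{Consistent rules without monotonicity}\label{sec:cons}

\subsection{Model}

The set $U$ of potential competitors is countable, and $n=|U|$ is at least three, possibly infinite. We record the participants and their ranking as a finite \emph{list} $N=(i_1,\dots,i_m)$ of distinct members of $U$, with the winner first. A \emph{competition} is a list together with an endowment $E\in\R_+$. A \emph{rule} $\varphi$ assigns to it a vector $\varphi(N,E)\in\R^m_+$ with sum $E$, whose entry $\varphi_r(N,E)$ is the prize of $i_r$. The \emph{path} of $N$ is $P_N=\{\varphi(N,E):E\geq0\}$. We write $|x|$ for the sum of the entries of $x$, and $\rep{v}{h}$ for $h$ consecutive entries equal to $v$.

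\begin{property}{Axiom: anonymity}
The vector $\varphi(N,E)$ depends on $N$ only through its length.
\end{property}

\begin{property}{Axiom: order preservation}
In every competition, $\varphi_1(N,E)\geq\dots\geq\varphi_m(N,E)$.
\end{property}

\begin{property}{Axioms: endowment monotonicity and endowment continuity}
Every function $E\mapsto\varphi_r(N,E)$ is non-decreasing, respectively continuous.
\end{property}

\begin{property}{Axiom: consistency}
If $x\in P_N$ and $S$ is a nonempty sublist of $N$, then the corresponding subvector of $x$ belongs to $P_S$.
\end{property}

\emph{Bilateral consistency} imposes the last condition only on sublists of length two. Endowment monotonicity implies endowment continuity, since no prize can then change by more than the endowment does.

Let $D\subseteq\R_+$ be a closed set containing $0$. Its \emph{gaps} are the connected components $(a,b)$ of $\R_+\setminus D$, where $b=\infty$ is allowed. For $d\in D$, let $I_d$ be the connected component of $D$ containing $d$. It is a closed interval, possibly a single point.

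\begin{property}{Interval rules}
There is such a set $D$ with the following property. If $E/m\in D$, the endowment is divided equally. If $E/m$ lies in a gap $(a,b)$, the allocation has the form $(\rep{b}{h},c,\rep{a}{\ell})$ with $h,\ell\geq0$ and $a\leq c\leq b$.
\end{property}

\subsection{Joint characterization}

To generalize these rules, we let the amounts $b$ and $a$ in $(\rep bh,c,\rep a\ell)$ vary. Call a closed set $Z\subseteq\R^m_+$ a \emph{payout arc from $y$ to $z$} if $y,z\in Z$ and $x\mapsto|x|$ maps $Z$ bijectively onto $[|y|,|z|]$. Thus $Z$ is a curve along which the total increases strictly, or a single point. A \emph{payout ray from $y$} is defined in the same way with $[|y|,\infty)$.

\begin{property}{Elastic interval rules}
There is a closed set $D\subseteq\R_+$ containing $0$ such that the endowment is divided equally whenever $E/m\in D$, and as follows in the gaps.

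For each bounded gap $(a,b)$ there are numbers $\alpha\in I_a$ and $\beta\in I_b$, a set $A\subseteq I_b\times I_a$, and for each $j\in U$ a set $\Gamma_j\subseteq\{(v,c,u):(v,u)\in A,\ a\leq c\leq b\}$, such that:
\begin{enumerate}
\item[(E1)] for all integers $h,\ell\geq1$ with $h+\ell\leq n$, the set
$A^{h,\ell}=\{(\rep vh,\rep u\ell):(v,u)\in A\}$
is a payout arc from $(\rep bh,\rep\alpha\ell)$ to $(\rep\beta h,\rep a\ell)$;
\item[(E2)] for all integers $h,\ell\geq0$ with $h+\ell<n$, the set
$\Gamma_j^{h,\ell}=\{(\rep vh,c,\rep u\ell):(v,c,u)\in\Gamma_j\}$
is a payout arc from $(\rep\beta h,a,\rep a\ell)$ to $(\rep bh,b,\rep\alpha\ell)$.
\end{enumerate}
As $E$ grows from $ma$ to $mb$, the allocation for $(i_1,\dots,i_m)$ follows in turn
\[
\Gamma_{i_1}^{0,m-1},\quad A^{1,m-1},\quad\Gamma_{i_2}^{1,m-2},\quad A^{2,m-2},\quad\dots,\quad A^{m-1,1},\quad\Gamma_{i_m}^{m-1,0}.
\]

For an unbounded gap $(a,\infty)$ there are sets $\Lambda_j\subseteq[a,\infty)\times I_a$, $j\in U$, such that:
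\begin{enumerate}
\item[(E3)] for all integers $0\leq\ell<n$, the set $\Lambda_j^\ell=\{(c,\rep u\ell):(c,u)\in\Lambda_j\}$ is a payout ray from $\rep a{\ell+1}$.
\end{enumerate}
For $E\geq ma$, the allocation follows $\Lambda_{i_1}^{m-1}$.
\end{property}

Along $\Gamma_j$, competitor $j$ crosses the gap while all higher positions receive $v$ and all lower positions receive $u$. Along $A$, these two amounts return to the values at which the next crossing starts. The interval rules are the case in which always $v=b$ and $u=a$.

\begin{example}\label{ex:elastic}
Let $n$ be finite, let $D$ have a single gap $(a,b)$ with $0<a<b<\infty$, and choose $0<\varepsilon\leq a$ with $(n-1)\varepsilon<b-a$. Put $\alpha=a-\varepsilon$ and $\beta=b+\varepsilon$, and let $A$ be the segment from $(b,\alpha)$ to $(\beta,a)$. For each $j$, choose a differentiable function $c_j$ on $[0,1]$ with $c_j(0)=a$, $c_j(1)=b$, and $c_j'>(n-1)\varepsilon$. Put
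\[
\Gamma_j=\{(\beta-t\varepsilon,\ c_j(t),\ a-t\varepsilon):0\leq t\leq1\}.
\]
Both coordinates increase along $A$, which gives (E1). The total along $\Gamma_j^{h,\ell}$ has derivative $c_j'-(h+\ell)\varepsilon>0$, which gives (E2). This rule is not endowment monotonic, and it is not anonymous if the functions $c_j$ differ. Table~\ref{tab:example} is the case $n=3$, $(a,b)=(1,4)$, $\varepsilon=1$, and $c_j(t)=1+3t$.\hfill$\triangle$
\end{example}

\begin{theorem}\label{th:main}
A rule satisfies order preservation, endowment continuity, and bilateral consistency if and only if it is an elastic interval rule. Every such rule is consistent.
\end{theorem}

Conditions (E1)--(E3) tighten as the population grows, because a small change in $u$ or $v$ is multiplied by the number of competitors who receive it.

\begin{theorem}\label{th:size}\leavevmode
\begin{enumerate}[(i)]
\item Let $U$ be infinite. A rule satisfies order preservation, endowment continuity, and bilateral consistency if and only if it is an interval rule.
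\item Let $U$ be finite. If $\varphi$ satisfies these axioms and $E/m$ lies in a bounded gap $(a,b)$, then for every position $r$,
\[
a-\frac{b-a}{n-1}<\varphi_r(N,E)<b+\frac{b-a}{n-1}.
\]
\item For every finite $n\geq3$, the factor $1/(n-1)$ is best possible on both sides, and the axioms imply neither endowment monotonicity nor anonymity.
\end{enumerate}
\end{theorem}

Some consequences hold for every population. Part (ii) below recovers Theorem~1 of \citet{DK}, and part (iii) extends their characterization of the Winner-Takes-All rule to continuous rules.

\begin{corollary}\label{cor}
Let $\varphi$ satisfy order preservation, endowment continuity, and bilateral consistency.
\begin{enumerate}[(i)]
\item In each competition, the prizes take at most three different values.
\item The rule is endowment monotonic if and only if it is an interval rule.
\item If two competitors never share a positive endowment equally, then the winner always receives the whole endowment.
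\end{enumerate}
\end{corollary}

\subsection{Removing order preservation or continuity}

Order preservation turns out to do little more than fix the direction in which the ranking is read. A \emph{partial reversal} of an anonymous elastic interval rule is obtained by selecting some of its gaps, possibly none, and listing the prizes in reverse order whenever $E/m$ lies in a selected gap.

\begin{theorem}\label{th:anon}
A rule satisfies anonymity, endowment continuity, and bilateral consistency if and only if it is a partial reversal of an anonymous elastic interval rule. If $U$ is infinite, these are the partial reversals of interval rules, and all of them are endowment monotonic.
\end{theorem}

Continuity plays a larger part. \citet{DK} give a consistent rule with a single jump, from equal division to Winner-Takes-All. One might hope that every measurable consistent rule still resembles an interval rule, at least in large competitions and apart from a null set of endowments. The next theorem rules this out.

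\begin{theorem}\label{th:dense}
There is a set $G\subseteq\R_+$, whose complement has Lebesgue measure zero, with the following property. For every anonymous and order preserving rule $\psi$ and every $\varepsilon>0$, there is an anonymous, order preserving, and consistent rule $\varphi$ such that
\[
|\varphi_r(N,E)-\psi_r(N,E)|<\varepsilon\quad\text{for all $N$, all $r$, and all $E\in G$.}
\]
If $\psi$ is Lebesgue measurable in the endowment, then $\varphi$ can be chosen so as well.
\end{theorem}

\section{Weakening consistency}\label{sec:local}

By Corollary~\ref{cor}, a continuous and order preserving schedule with four different prizes cannot be consistent. It may still satisfy the following weaker requirement.

\begin{property}{Axiom: local consistency}
The consistency condition holds for every sublist of consecutive positions.
\end{property}

\citet{DK} show that an anonymous, order preserving, endowment monotonic, and locally consistent rule whose first prize is strictly increasing pays $t,f(t),f(f(t)),\dots$ for some function $f$. If the first prize can stall, it no longer determines the second. The remedy is to iterate $f$ on an auxiliary scale and convert to money afterwards. Write $f^{(r)}$ for the $r$th iterate of $f$, with $f^{(0)}(t)=t$.

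\begin{property}{Bi-parametric rules}
There are continuous and non-decreasing functions $f,g:\R_+\to\R_+$, with $f(t)\leq t$ for all $t$, $g(0)=0$, and $g$ unbounded, such that
\[
\varphi_r(N,E)=g\bigl(f^{(r-1)}(t)\bigr),
\]
where $t$ is any number for which these $m$ prizes add up to $E$.
\end{property}

\begin{example}
Let $g$ have slope one on the intervals $[\frac{k(k+1)}2-1,\frac{k(k+1)}2]$, $k=1,2,\dots$, and slope zero elsewhere. Let $f(t)=t-g(t)$. For three competitors, the path visits $(1,0,0)$, $(1,1,0)$, $(2,1,0)$, $(2,1,1)$, $(2,2,1)$, and $(3,2,1)$. This is Example~5 of \citet{DK}, which none of their characterizations covers.\hfill$\triangle$
\end{example}

\begin{theorem}\label{th:local}
A rule satisfies anonymity, order preservation, endowment monotonicity, and local consistency if and only if it is a bi-parametric rule. One can always take $g(t)=2t-f(t)$. If $U$ is infinite, the representation of this form is unique.
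\end{theorem}

\section{Concluding remarks}\label{sec:end}

An organizer who accepts order preservation and consistency, and who sets no limit on the number of entrants, has to choose between an interval rule and prizes that jump with the fund. A limit on the number of entrants leaves some additional room, which Theorems~\ref{th:main} and~\ref{th:size} describe and measure.

We leave two families unclassified. The first consists of the continuous and consistent rules that are neither anonymous nor order preserving. These need not be monotonic even for an infinite population: pay one designated competitor $\frac12\sin^2t$ whenever he is not alone, pay everyone else $t$, and let the endowment determine $t$. The second consists of the locally consistent rules that are continuous but not monotonic.

\section*{Appendix}

An \emph{arc} is a continuous injective image of $[0,1]$. The following lemma is a consequence of the theorem of \citet{Bose} quoted in the introduction. We include a short proof, adapted from theirs.

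\begin{lemma}\label{lem:loop}
Let $T\subseteq\R^3$ be a set on which the sum of any two coordinates determines both of them. Then two arcs in $T$ with the same endpoints coincide.
\end{lemma}

\begin{proof}
Otherwise their union contains a simple closed curve $C$. We may assume that the first coordinate has the longest range on $C$, say $[\lambda,\mu]$ with $\lambda<\mu$. Choose $y,z\in C$ with $y_1=\lambda$ and $z_1=\mu$, and fix $c\in(\lambda,\mu)$. For $r=2,3$, put $s_r(x)=x_1+x_r$ and $\sigma_r=\max\{s_r(x):x\in C,\ x_1=\lambda\}$. Since the first range is the longest, $s_r(z)\geq\sigma_r$.

Follow either of the two arcs of $C$ from $y$ to $z$, and let $y'$ be its last point with first coordinate $\lambda$. Beyond $y'$ we have $s_r\neq\sigma_r$, because $s_r$ determines the first coordinate. Hence $s_r>\sigma_r$ beyond $y'$, and $s_r(y')=\sigma_r$. Let $w$ be the first point beyond $y'$ with $w_1=c$. Then
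\[
s_r(w)=\min\{s_r(x):x\in C,\ x_1=c,\ s_r(x)\geq\sigma_r\},
\]
since otherwise $s_r$ would pass through this minimum between $y'$ and $w$, and the first coordinate would equal $c$ there. These equations determine $w$. The two arcs therefore share a point other than $y$ and $z$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}

Let $\varphi$ be an elastic interval rule. It is order preserving because $v\geq b\geq c\geq a\geq u$. Consider a subvector of a point of $\Gamma_j^{h,\ell}$, $A^{h,\ell}$, or $\Lambda_j^\ell$. If it retains the entry $c$ of competitor $j$, it lies in the piece $\Gamma_j^{h',\ell'}$ or $\Lambda_j^{\ell'}$ of the path of the sublist. Otherwise it lies in some $A^{h',\ell'}$, or it is constant with value in $D$. Hence $\varphi$ is consistent.

The rule is continuous while $E/m$ stays in the closure of one gap or in one component of $D$. It remains to consider a point $d\in D$ at which gaps accumulate from one side, say the right. Given $\delta>0$, choose a gap $(a',b')$ with $d<a'<d+\delta$. For each gap $(a,b)$ between $d$ and $a'$, the set $I_a\cup(a,b)\cup I_b$ is contained in $[d,a']$. So all prizes lie in $[d,a']$ when $E/m$ does. The left side is symmetric, and $\varphi$ is continuous.

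\medskip
Conversely, let $\varphi$ satisfy order preservation, endowment continuity, and bilateral consistency. Only lists with $m\geq2$ need to be considered. Write $P_{ik}$ for the path of $(i,k)$, and $(p_{ik}(s),q_{ik}(s))$ for its point with sum $s$. We use two observations repeatedly.

First, suppose that $i$ is above $k$ in a list, and that their joint prize moves from $s'$ to $s''$ over some range of endowments. By continuity and bilateral consistency, each point of $P_{ik}$ with sum between $s'$ and $s''$ is paid to $i$ and $k$ somewhere in that range. We say that the point \emph{lifts} to the list. If $i$ is the winner, every point of $P_{ik}$ lifts, since the winner receives at least $E/m$. Second, as $n\geq3$, any ordered pair of competitors can be turned into any other by replacing one member at a time.

\step{1}{The closed set $D=\{d:(d,d)\in P_{ik}\}$ does not depend on $(i,k)$. For $d\in D$ we have $\varphi(N,md)=\rep dm$, and $\varphi_1(N,E)+\varphi_m(N,E)-2d$ has the same sign as $E-md$.}

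Lift $(d,d)\in P_{ik}$ to a list with $i$ first and $k$ last. By order preservation the allocation is $\rep dm$. For the list $(i,j,k)$ this gives $(d,d)\in P_{ij}\cap P_{jk}$, so $D$ is independent of the pair. The continuous function $\varphi_1+\varphi_m-2d$ vanishes only if the first and last prizes both equal $d$, that is, only at $E=md$. It equals $-2d$ at $E=0$ and tends to infinity, which gives its sign.

Clearly $0\in D$. For the rest of the proof, $(a,b)$ is an arbitrary gap of $D$.

\step{2}{If a competitor receives $c\in(a,b)$, then each higher position receives at least $b$, and each lower position receives at most $a$. In particular, if $b=\infty$, this competitor is the winner.}

Call the competitor $k$. For $i\neq k$, put $w_i=\min\{p:(p,c)\in P_{ik}\}$, with $w_i=\infty$ if the set is empty. Suppose that $w_i$ is finite, and lift $(w_i,c)$ to a list $(i,j,k)$. We obtain an allocation $(w_i,y,c)$ with $w_j\leq y\leq w_i$. Exchanging $i$ and $j$ gives $w_i\leq w_j$. Hence $y=w_i$, so $w_i\in D$. As $w_i\geq c$, it follows that $w_i\geq b$. This proves the claim for higher positions. A lower position receives at most $c$, and by what was just shown its prize cannot lie in $(a,b)$.

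\step{3}{If $E\leq ma$, all prizes are at most $a$. If $E\geq mb$, all prizes are at least $b$.}

By Step~1, applied to the first and last positions, it suffices to treat $m=2$. Suppose that the first claim fails. By continuity there is $c\in(a,b)$ such that
\[
\Sigma=\{s\leq2a:p_{jk}(s)=c\text{ for some pair }(j,k)\}
\]
is nonempty. Take $s\in\Sigma$ with its pair $(j,k)$, and lift the point to an allocation $x$ for a list $(i,j,k)$, at an endowment in $[0,3a]$. By Step~2, $b$ is finite and $x_1\geq b$. By Step~1, the sum $s'=x_1+x_3$ is at most $2a$. Also $s'\geq s+b-c$. Since $p_{ik}(s')\geq b$ and $p_{ik}(2a)=a$, the set $\Sigma$ meets $[s',2a]$. Thus each element of $\Sigma$ is exceeded by another by at least $b-c$, which is impossible in a bounded set.

Suppose that the second claim fails. Then for some $c\in(a,b)$ the set
\[
\Sigma'=\{s\geq2b:q_{ij}(s)=c\text{ for some pair }(i,j)\}
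\]
is nonempty. Take $s\in\Sigma'$ and lift its point to $(i,j,k)$ at an endowment of at least $3b$. Now $x_3\leq a$, so $s'=x_1+x_3$ satisfies $2b\leq s'\leq s-(c-a)$. Since $q_{ik}(2b)=b$ and $q_{ik}(s')\leq a$, the set $\Sigma'$ meets $[2b,s']$. Repeating this contradicts $\Sigma'\subseteq[2b,\infty)$. This proves Step~3.

\medskip
Now let $ma\leq E\leq mb$. Step~3, applied to all the other gaps, shows that no prize lies in or beyond another gap. Two prizes in the same component of $D$ have their average in $D$, so they are equal by bilateral consistency. Together with Step~2, this shows that the allocation has the form
\begin{equation}\label{eq:form}
(\rep vh,\rep u\ell)\quad\text{or}\quad(\rep vh,c,\rep u\ell),\qquad v\in I_b,\quad c\in(a,b),\quad u\in I_a,
\end{equation}
where $h,\ell\geq0$, and $h=0$ if $b=\infty$. By Steps~2 and~3, the points of $P_{ik}$ with sum in $(2a,2b)$ are partitioned into
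\begin{align*}
L_{ik}&=\{(p,q)\in P_{ik}:a<p<b\},\\
A_{ik}&=\{(p,q)\in P_{ik}:p\geq b,\ q\leq a\},\\
R_{ik}&=\{(p,q)\in P_{ik}:a<q<b\}.
\end{align*}

\step{4}{The set $L_{ik}=L_i$ depends only on $i$, the set $R_{ik}=R_k$ depends only on $k$, and the set $A_{ik}=A$ depends on neither. Moreover, $A^{r,m-r}\subseteq P_N$ for every list $N$ and $1\leq r<m$.}

Each point of these sets lifts to any list with $i$ above $k$, at an endowment between $ma$ and $mb$, where \eqref{eq:form} applies. Lifting $(c,u)\in L_{ik}$ to $(i,k,j)$ gives $(c,u,u)$, so $L_{ik}\subseteq L_{ij}$. Lifting $(v,c)\in R_{ik}$ to $(j,i,k)$ gives $(v,v,c)$, so $R_{ik}\subseteq R_{jk}$. Lifting $(v,u)\in A_{ik}$ to a list with $i$ and $k$ in positions $r$ and $r+1$ gives $(\rep vr,\rep u{m-r})$. With $m=3$, this yields $A_{ik}\subseteq A_{ij}\cap A_{jk}$. Step~4 follows.

\medskip
If $b=\infty$, put $\Lambda_j=L_j\cup\{(a,a)\}$. By \eqref{eq:form} and lifting, the part of $P_N$ with $E\geq ma$ is exactly $\Lambda_{i_1}^{m-1}$. This gives (E3) and settles the unbounded gap. From now on, $b$ is finite.

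\step{5}{There are $\alpha\in I_a$ and $\beta\in I_b$ such that every path $P_{ik}$ runs through $L_i$ from $(a,a)$ to $(b,\alpha)$, then through $A$ to $(\beta,a)$, and then through $R_k$ to $(b,b)$.}

The sums of the points of $L_i$ and of $R_k$ form two disjoint open subsets of $(2a,2b)$. The first contains all sums near $2a$, and the second all sums near $2b$. So the remaining set $S=\{v+u:(v,u)\in A\}$ is nonempty and compact. We claim that it is an interval. Otherwise there are $s'<s''$ in $S$ with no point of $S$ between them. Fix a pair of competitors. The points of its path with sum in $(s',s'')$ are all of type $L$ or all of type $R$.

In the first case, call the pair $(j,k)$. By continuity, $p_{jk}(s')=p_{jk}(s'')=b$. For a list $(i,j,k)$, choose a subinterval of endowments in $[3a,3b]$ on which $x_2+x_3$ moves from $s'$ to $s''$ without leaving $[s',s'']$. Throughout this subinterval $x_3\leq a$ and $x_2>a$, so $x_1\geq b$. Hence $x_1+x_3\in S$. At both ends, \eqref{eq:form} gives $x_1=x_2=b$. Therefore $x_1+x_3$ moves continuously from $s'$ to $s''$ within $S$, a contradiction.

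In the second case, call the pair $(i,j)$, and let $x_1+x_2$ move from $s'$ to $s''$ in the same way. Throughout, $x_1\geq b$ and $x_2<b$, so $x_3\leq a$. At both ends $x_2=x_3=a$. Again $x_1+x_3$ moves from $s'$ to $s''$ within $S$, a contradiction.

Thus $S$ is a compact interval, preceded by the sums of $L_i$ and followed by those of $R_k$. By continuity, the first point of $A$ has first coordinate $b$, and its last point has second coordinate $a$.

\step{6}{The rule has the required form on the gap $(a,b)$.}

Fix a list $N$ and a position $r$, held by competitor $j$. The set $W_r=\{E:a<\varphi_r(N,E)<b\}$ is open and nonempty, and it lies in $(ma,mb)$ by Step~3. On its closure the allocation is $(\rep v{r-1},c,\rep u{m-r})$, with $(v,c)\in\overline{R_j}$ if $r>1$ and $(c,u)\in\overline{L_j}$ if $r<m$. At a boundary point of $W_r$ we have $c=a$ or $c=b$. By Step~5, the allocation there is respectively
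\[
y^r=(\rep\beta{r-1},a,\rep a{m-r})\quad\text{or}\quad z^r=(\rep b{r-1},b,\rep\alpha{m-r}).
\]
So $W_r$ has only two boundary points and is an interval. Since $\varphi_r$ starts at zero, it enters the gap through $a$, and $W_r=(|y^r|,|z^r|)$. The part $Z_r$ of $P_N$ over the closure of $W_r$ is therefore a payout arc from $y^r$ to $z^r$.

Let $r<m$. We have $\varphi_r<b$ for $E<|z^r|$, while the $r$th entry of $y^{r+1}$ is $\beta\geq b$. Hence $|z^r|\leq|y^{r+1}|$. By Steps~4 and~5, $A^{r,m-r}$ is an arc or a point in $P_N$ with endpoints $z^r$ and $y^{r+1}$. It is thus the part of $P_N$ between these allocations, and (E1) holds.

It remains to identify $Z_r$. If $1<r<m$, the triples $(v,c,u)$ along $Z_r$ form an arc from $(\beta,a,a)$ to $(b,b,\alpha)$ in
\[
T_j=\{(v,c,u):(v,c)\in\overline{R_j},\ (c,u)\in\overline{L_j},\ (v,u)\in A\}.
\]
Each of the three planar sets in this definition has at most one point with a given sum. By Lemma~\ref{lem:loop}, the arc is the same for all lists in which $j$ is neither first nor last. Such lists exist because $n\geq3$. Calling the arc $\Gamma_j$, we have $Z_r=\Gamma_j^{r-1,m-r}$.

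If $r=1$, the pairs $(c,u)$ along $Z_1$ form a connected subset of the arc $\overline{L_j}$ containing both endpoints, and hence all of it. The same holds for the pairs $(c,u)$ along $\Gamma_j$. So $Z_1=\Gamma_j^{0,m-1}$. The case $r=m$ follows in the same way from $\overline{R_j}$. Finally, $\Gamma_j^{0,0}=[a,b]$. This proves (E2) and the theorem.\qed

\begin{remark}
The three axioms are independent. Paying everything to the last position violates only order preservation. The rule of \citet{DK} that divides equally for $E\leq1$ and pays everything to the winner for $E>1$ violates only continuity. Prizes proportional to $1,\frac12,\frac14,\dots$ violate only bilateral consistency.
\end{remark}

\subsection*{Proof of Theorem~\ref{th:size}}

By Theorem~\ref{th:main}, the axioms characterize the elastic interval rules, which include the interval rules. Let $(a,b)$ be a bounded gap of such a rule, let $(v,c,u)\in\Gamma_j$, and let $1\leq\ell<n$. The payout arc $\Gamma_j^{0,\ell}$ starts at $\rep a{\ell+1}$, and $\Gamma_j^{\ell,0}$ ends at $\rep b{\ell+1}$. Comparing totals gives
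\begin{equation}\label{eq:bound}
\ell(a-u)\leq c-a\leq b-a\qquad\text{and}\qquad\ell(v-b)\leq b-c\leq b-a.
\end{equation}
The first inequality of each chain is strict if $u\neq a$, respectively $v\neq b$. The pairs $(v,u)$ along the arc $\Gamma_j=\Gamma_j^{1,1}$ form a connected subset of $A=A^{1,1}$ containing both endpoints, so they exhaust $A$. The bounds on $u$ and $v$ therefore hold on $A$ too. Taking $\ell=n-1$ proves (ii).

If $n=\infty$, letting $\ell\to\infty$ in \eqref{eq:bound} gives $u=a$ and $v=b$. In an unbounded gap, (E3) gives $\ell(a-u)\leq c-a$ for all $\ell$ and all $(c,u)\in\Lambda_j$, so again $u=a$. This proves (i).

For (iii), use Example~\ref{ex:elastic} with $(a,b)=(1,2)$. It pays the prizes $a-\varepsilon$ and $b+\varepsilon$ at averages inside the gap, and $\varepsilon$ can be any positive number below $1/(n-1)$.\qed

\subsection*{Proof of Corollary~\ref{cor}}

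Part (i) is immediate from Theorem~\ref{th:main}. Interval rules are endowment monotonic. Conversely, monotonicity along $\Gamma_j^{0,1}$ or $\Lambda_j^1$, which start at $(a,a)$, forces $u=a$. Monotonicity along $\Gamma_j^{1,0}$, which ends at $(b,b)$, forces $v=b$. Then $A=\{(b,a)\}$, and (ii) follows. In (iii) we have $D=\{0\}$, so the only gap is $(0,\infty)$ and $u\in I_0=\{0\}$.\qed

\subsection*{Proof of Theorem~\ref{th:anon}}

We first note a property of elastic interval rules. If an allocation has its average in a gap $(a,b)$, then so does each non-constant subvector. Indeed, the average of the subvector lies in the interval $I_a\cup(a,b)\cup I_b$, where $I_\infty=\emptyset$, and by consistency it is not in $D$.

Consequently, a partial reversal that reverses an allocation also reverses all its non-constant subvectors, and one that keeps an allocation keeps them too. So it is consistent. It is clearly anonymous, and continuous inside each gap. It is continuous at $E=md$ for $d\in D$, because reversal preserves the distance to $\rep dm$.

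Conversely, let $\varphi$ satisfy the three axioms, and let $\psi(N,E)$ be $\varphi(N,E)$ sorted in non-increasing order. Then $\psi$ is anonymous, order preserving, and continuous. Any two entries of $\psi(N,E)$ form, in some order, a two-competitor allocation of $\varphi$. By anonymity, $\psi$ is therefore bilaterally consistent. By Theorem~\ref{th:main}, it is an elastic interval rule.

Fix one of its gaps $(a,b)$. For two competitors and $2a<E<2b$, the difference $\varphi_1-\varphi_2$ never vanishes, so its sign is constant. Now let $E/m\in(a,b)$. By the property above, any two unequal prizes in $\varphi(N,E)$ have their sum in $(2a,2b)$, so this sign determines their order. Hence $\varphi$ equals $\psi$ throughout the gap, or equals its reverse throughout the gap. The last assertion follows from Theorem~\ref{th:size}.\qed

\subsection*{Proof of Theorem~\ref{th:dense}}

We distribute the late decimal digits of the endowment among the competitors, in such a way that the total of a proper subgroup reveals the prizes of its members.

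Let $e_t(E)$ be the $t$th digit of $E$ after the decimal point, in the expansion that does not end in nines. Let $G$ consist of those $E$ that have a digit $1$ in every infinite arithmetic progression of places. Such an $E$ has infinitely many ones in each progression. There are countably many progressions, so the complement of $G$ is null.

A \emph{code} is a tuple $\rho=(d;\rho_1,\dots,\rho_m)$, where $d\geq1$ and $m\geq2$ are integers and $\rho_1>\dots>\rho_m\geq0$ are multiples of $10^{-d}$. There are countably many codes, so we can give each its own prime $\pi>m$. Partition the places $t>d$ into the sets $B_r=\{t>d:t\equiv r \pmod\pi\}$ for $r<m$, and the remainder $B_m$. The code \emph{fits} $E\in G$ if $\sum_r\rho_r$ is $E$ truncated after $d$ places. In that case, put
\[
x_r(\rho,E)=\rho_r+\sum_{t\in B_r}e_t(E)10^{-t}.
\]
Then $\rho_r<x_r(\rho,E)<\rho_r+10^{-d}$. So $x(\rho,E)$ is positive and decreasing, and its sum is $E$.

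A \emph{fragment} is a subvector $(x_r(\rho,E))_{r\in S}$, where $\rho$ fits $E\in G$ and $S$ is a nonempty proper subset of $\{1,\dots,m\}$. We claim that the sum $s$ of a fragment lies outside $G$ and determines the fragment.

Beyond place $d$, the digits of $s$ are those of $E$ on $B_S=\bigcup_{r\in S}B_r$, and zero elsewhere. As $B_S$ misses a residue class modulo $\pi$, we have $s\notin G$. Suppose that $s$ also arises from a code $\rho'$ and a subset $S'$ with $(\rho',S')\neq(\rho,S)$. The symmetric difference of $B_S$ and the corresponding set $B'_{S'}$ contains an infinite arithmetic progression. This is clear if $\rho'=\rho$, and follows from the Chinese remainder theorem otherwise. Along this progression, one representation makes the digits of $s$ eventually zero, and the other gives infinitely many ones. This is impossible. So $s$ determines $\rho$ and $S$, and its digits on $B_r$ then determine $x_r$ for each $r\in S$. The claim follows.

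For $E\notin G$, let $w(E)$ be the fragment with sum $E$ if there is one, and the one-entry vector $(E)$ otherwise. Define $\varphi(N,E)$ to be $w(E)$ followed by zeros if $m$ is at least the length of $w(E)$, and $(E,0,\dots,0)$ otherwise.

For $E\in G$ and $m\geq2$, put $\varphi(N,E)=x(\rho,E)$. Here $\rho$ is the first code with $m$ entries, in a fixed enumeration, that fits $E$ and satisfies $10^{-d}<\varepsilon/2$ and $|\rho_r-\psi_r(N,E)|<\varepsilon/2$ for all $r$. Such a code exists. Indeed, since $E>0$, we can perturb $\psi(N,E)$ slightly into a positive and strictly decreasing vector with sum $E$. For large $d$, we then round entries $2,\dots,m$ down to $d$ places and adjust the first entry to obtain the required sum.

The rule $\varphi$ is anonymous, order preserving, and within $\varepsilon$ of $\psi$ on $G$. If $\psi$ is measurable, then $\varphi$ is measurable on $G$, and hence Lebesgue measurable on $\R_+$. It remains to check consistency. For $E\in G$, each proper subvector is a fragment, and $\varphi$ selects it at its own length and sum. A nonzero subvector of $(w(E),0,\dots,0)$ has the form $(w(s),0,\dots,0)$ with $s\notin G$, so it is selected too. If $(E,0,\dots,0)$ is shorter than $w(E)$, its nonzero subvectors have the same form and are also shorter than $w(E)$. Zero vectors are always selected.\qed

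\subsection*{Proof of Theorem~\ref{th:local}}

For a bi-parametric rule, all prizes are continuous and non-decreasing in $t$, and their sum runs from zero to infinity. So the rule is well defined, anonymous, and endowment monotonic. It is order preserving because $f(t)\leq t$. A block of consecutive positions starting at $r$ is the allocation with parameter $f^{(r-1)}(t)$, which gives local consistency.

Conversely, let $\varphi$ satisfy the four axioms, and let $P_m$ be its path for $m$ competitors. This is a continuous, coordinatewise non-decreasing path of ordered vectors $x_1\geq\dots\geq x_m\geq0$, with one point of each sum. Deleting the first or the last entry maps $P_m$ into $P_{m-1}$.

\step{1}{If $U$ is finite, the sequence $P_1,\dots,P_n$ can be continued indefinitely with these properties.}

Suppose that $P_m$ is given, with $m\geq2$, and let $y(e)$ be its point with sum $e$. The functions $F(e)=e-y_1(e)$ and $H(e)=e-y_m(e)$ are continuous and non-decreasing, and vanish at zero. For $\tau\geq0$, put
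\[
e(\tau)=\max\{e\in[0,\tau]:F(e)\leq H(\tau-e)\},\qquad\bar e(\tau)=\tau-e(\tau).
\]
By continuity and $H(0)=0$, we have $F(e(\tau))=H(\bar e(\tau))$. The function $e(\tau)$ is non-decreasing, because a feasible $e$ stays feasible as $\tau$ grows. Next, $\bar e(\tau)$ is the least $\bar e\in[0,\tau]$ with $F(\tau-\bar e)\leq H(\bar e)$. For $\tau'>\tau$, the number $\bar e(\tau')$ either exceeds $\tau$ or satisfies this condition at $\tau$. So $\bar e(\tau)$ is non-decreasing too. As the two functions add up to $\tau$, both are continuous.

The last $m-1$ entries of $y(e(\tau))$ and the first $m-1$ entries of $y(\bar e(\tau))$ are points of $P_{m-1}$ with the same sum, so they coincide. Gluing the two vectors along these entries gives an ordered vector of length $m+1$. It is continuous and non-decreasing in $\tau$, starts at zero, and has sum at least $\tau/2$. Its range is the required path $P_{m+1}$.

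\step{2}{The rule is bi-parametric with $g(t)=2t-f(t)$.}

Let $C$ be the set of infinite sequences $x$ with $(x_1,\dots,x_m)\in P_m$ for all $m$. Any two members of $C$ are comparable coordinatewise, since this holds in each $P_m$. Deleting the last entry maps $P_{m+1}$ onto $P_m$, because the sum of the remaining entries is continuous and runs from zero to infinity. So every point of $P_m$ extends to a member of $C$.

The map $x\mapsto\sum_{r\geq1}2^{-r}x_r$ is strictly increasing on $C$, and hence injective. It is also onto $\R_+$. Indeed, given $t$, choose for each $m$ a sequence $x^m\in C$ with $\sum_{r\leq m}2^{-r}x^m_r=t$. All entries of these sequences are at most $2t$, so a subsequence converges coordinatewise. The limit belongs to $C$, as each $P_m$ is closed, and its weighted sum is $t$ by dominated convergence.

Let $x(t)$ be the member of $C$ with weighted sum $t$. For $t<t'$ we have $0\leq x_r(t')-x_r(t)\leq2^r(t'-t)$. Put
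\[
g(t)=x_1(t),\qquad f(t)=\sum_{r\geq1}2^{-r}x_{r+1}(t)=2t-g(t).
\]
Both functions are continuous and non-decreasing, and $g(0)=0$. Since the entries of $x(t)$ are ordered, $f(t)\leq t\leq g(t)$. The shifted sequence $(x_2(t),x_3(t),\dots)$ belongs to $C$, so it equals $x(f(t))$. By induction, $x_r(t)=g(f^{(r-1)}(t))$, which proves Step~2.

\medskip
Finally, let $U$ be infinite, so that $\varphi$ determines $C$. For any representation with $g(t)=2t-f(t)$, the sequence $(g(f^{(r-1)}(t)))_{r\geq1}$ belongs to $C$, and its weighted sum telescopes to $t$. Hence $g(t)=x_1(t)$, and the representation is unique.\qed

\end{document}
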